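# Quotients of unital $A_\infty$-categories by idempotent relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal C$ be a unital $A_\infty$-category over an arbitrary commutative ring, and let $\varepsilon$ be a relation in $\mathcal C$, that is, a morphism from a cellular bimodule to a differential graded model of $\mathcal C$. We prove that the unital $A_\infty$-functors annihilating $\varepsilon$ are represented by a quotient of $\mathcal C$ if and only if $\varepsilon$ is idempotent. Every essentially surjective epimorphism with source $\mathcal C$ is such a quotient. No flatness is assumed. The theorem of Lyubashenko and Manzyuk on quotients by full subcategories is a special case. Other cases are quotients by idempotent ideals, and non-trivial quotients which are quasi-isomorphisms.

We also find all Abelian categories for which the quotient of complexes by acyclic complexes gives the derived category. For Abelian groups it gives $D(\mathbb Z)\otimes\mathbb Q$ instead.

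---

What can be divided out of an $A_\infty$-category $\mathcal C$? We require that $A_\infty$-functors from the quotient, with all their transformations, be the same as $A_\infty$-functors from $\mathcal C$ which kill what was divided out.

Full subcategories can be divided out. For differential graded (dg) categories the quotient is due to Keller [Ke] and Drinfeld [Dr]. Lyubashenko and Manzyuk [LM] proved the required property for every unital $A_\infty$-category over every commutative ring.

Idempotent ideals can be divided out too, provided that one works up to quasi-isomorphism. Results of this kind are due to Krause [Kr] and to Hebestreit and Scholze [HS].

This article gives the complete answer in the setting of [LM], where quasi-isomorphisms are not inverted: one can divide out precisely the idempotent relations. They include both cases above, and they also give quotients which are invisible in cohomology.

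## 1. Introduction

Unital $A_\infty$-categories over a commutative ring $\Bbbk$ were organized into a 2-category by Lyubashenko [Ly]. Its equivalences induce homotopy equivalences on complexes of morphisms. Over a general ring this is a finer notion than quasi-equivalence. Unital $A_\infty$-functors $\mathcal C\to\mathcal A$ are the objects of a unital $A_\infty$-category $A_\infty^u(\mathcal C,\mathcal A)$.

Let $\mathcal B\subset\mathcal C$ be a full subcategory. The main theorem of [LM, Theorem 1.3] provides $e:\mathcal C\to\mathsf q(\mathcal C|\mathcal B)$ with the following property. Composition with $e$ is an equivalence of $A_\infty^u(\mathsf q(\mathcal C|\mathcal B),\mathcal A)$ with the full subcategory of those $f:\mathcal C\to\mathcal A$ whose first component is null-homotopic on each $\mathcal B(X,Y)$. The condition on $f$ is thus that a certain chain map with target $\mathcal C$ becomes null-homotopic. We study the general condition of this kind.

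**1.1. Relations.** Suppose first that $\mathcal C$ is a dg category. A dg $\mathcal C$-bimodule is *free* if it has the form $\mathcal C\otimes\mathcal P\otimes\mathcal C$, where $\mathcal P$ is a dg quiver with the objects of $\mathcal C$. The complexes $\mathcal P(X,Y)$ are arbitrary. A bimodule is *cellular* if it is built from free ones by shifts, cones, direct sums and homotopy equivalences. A *relation* in $\mathcal C$ is a bimodule morphism $\varepsilon:N\to\mathcal C$ with $N$ cellular.

Adjoining freely a null-homotopy of $\varepsilon$ gives a dg functor
$$\rho:\mathcal C\hookrightarrow\mathcal R=\bigoplus_{n\ge0}N[1]^{\otimes_{\mathcal C}n}.$$
The differential of the tensor category $\mathcal R$ is the derivation which extends the differential of $\operatorname{Cone}\varepsilon=\mathcal C\oplus N[1]$. Put $K=(\mathcal R/\mathcal C)[-1]$. As a bimodule,
$$\mathcal R=\operatorname{Cone}(\kappa:K\to\mathcal C),$$
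where $\kappa$ equals $\varepsilon$ on the subbimodule $N\subset K$ and vanishes on the summands with $n>1$.

A unital $A_\infty$-functor $f:\mathcal C\to\mathcal A$ *annihilates* $\varepsilon$ if it is isomorphic to $\rho g$ for some unital $g:\mathcal R\to\mathcal A$. (Compositions are written from left to right.) Lemmas 3.2 and 3.3 express this as the vanishing of a homotopy class. Such $f$ span a full subcategory
$$A_\infty^u(\mathcal C,\mathcal A)_{\operatorname{mod}\varepsilon}\subset A_\infty^u(\mathcal C,\mathcal A).$$
In general $\mathcal R$ does not represent these subcategories, because null-homotopies are not unique.

We call $\varepsilon$ *idempotent* if it factors up to homotopy through $\kappa\otimes\kappa:K\otimes_{\mathcal C}K\to\mathcal C$. Since $N\subset K$, it suffices that $\varepsilon$ factor up to homotopy through $\varepsilon\otimes\varepsilon$.

For an arbitrary unital $A_\infty$-category $\mathcal C$ we fix an equivalence $\Psi:\widetilde{\mathcal C}\to\mathcal C$ from a dg category with the same objects, see (F1) below. A relation in $\mathcal C$ means a relation in $\widetilde{\mathcal C}$, and $f$ annihilates it if $\Psi f$ does.

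**1.2. Main result.** For a unital $A_\infty$-functor $e:\mathcal C\to\mathcal D$ denote by
$$e^*:A_\infty^u(\mathcal D,\mathcal A)\to A_\infty^u(\mathcal C,\mathcal A),\qquad g\mapsto eg,$$
the strict $A_\infty$-functor of composition with $e$. We say that $(\mathcal D,e)$ *represents* a family of full subcategories $G\mathcal A\subset A_\infty^u(\mathcal C,\mathcal A)$ if $e^*$ is an $A_\infty$-equivalence onto $G\mathcal A$ for every unital $\mathcal A$. We call $e$ an *epimorphism* if $H^0(e^*)$ is full and faithful for every unital $\mathcal A$.

**1.3. Main Theorem.** *Let $\mathcal C$ be a unital $A_\infty$-category over a commutative ring, and let $\varepsilon$ be a relation in $\mathcal C$. The following conditions are equivalent:*

1) *the family $\mathcal A\mapsto A_\infty^u(\mathcal C,\mathcal A)_{\operatorname{mod}\varepsilon}$ is represented by a unital $A_\infty$-category $\mathcal D$ and a unital $A_\infty$-functor $e:\mathcal C\to\mathcal D$;*

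2) *for every dg category $\mathcal A$ closed under shifts and cones, $A_\infty^u(\mathcal C,\mathcal A)_{\operatorname{mod}\varepsilon}$ is closed under cones of natural $A_\infty$-transformations;*

3) *the relation $\varepsilon$ is idempotent.*

*If they hold, $\mathcal D$ can be chosen differential graded and $e$ identical on objects.*

*Conversely, every essentially surjective epimorphism $e:\mathcal C\to\mathcal D$ satisfies 1) for some idempotent relation.*

*Proof.* By (F1) and (F4), replacing $\mathcal C$ by $\widetilde{\mathcal C}$ and $\mathcal A$ by $\widetilde{\mathcal A}$ changes $A_\infty^u(\mathcal C,\mathcal A)$ by an equivalence, which preserves and reflects annihilation of $\varepsilon$. Composition with $\Psi$ or with its quasi-inverse also preserves cones. So we may assume that $\mathcal C$ and $\mathcal A$ are dg categories.

The implications 1)$\Rightarrow$2)$\Rightarrow$3) are then Proposition 3.5. The implication 3)$\Rightarrow$1), with the stated form of $\mathcal D$, is Theorem 5.4. The converse is Theorem 4.2. ∎

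The next two statements do not mention a dg model.

**1.4. Corollary.** *Let $\mathcal C$ be a unital $A_\infty$-category and let $p:\mathcal P\to\mathcal C$ be a morphism of dg quivers, identical on objects. Assume that $p$ is homotopic to a composition of chain quiver maps*
$$\mathcal P\xrightarrow{\ \delta\ }\mathcal P\otimes\mathcal P\xrightarrow{p\otimes p}\mathcal C\otimes\mathcal C\xrightarrow{m_2}\mathcal C .$$
*Then the family of unital $A_\infty$-functors $f:\mathcal C\to\mathcal A$ for which all maps $pf_1:\mathcal P(X,Y)\to\mathcal A(Xf,Yf)$ are null-homotopic is representable.*

*Proof.* Let $\Phi:\mathcal C\to\widetilde{\mathcal C}$ be the quasi-inverse of $\Psi$ from (F1). The map $p\Phi_1$ satisfies the same hypothesis, since $\Phi_1$ commutes with $m_2$ up to homotopy. It extends to a relation $\varepsilon:\widetilde{\mathcal C}\otimes\mathcal P\otimes\widetilde{\mathcal C}\to\widetilde{\mathcal C}$. Applying $\delta$ and inserting an identity morphism between the two factors $\mathcal P$, we factor $\varepsilon$ through $\varepsilon\otimes\varepsilon$ up to homotopy. So $\varepsilon$ is idempotent. By Lemma 3.3 and the isomorphism $\Phi\Psi f\cong f$, a functor $f$ annihilates $\varepsilon$ if and only if $pf_1$ is null-homotopic. ∎

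For a full subcategory $\mathcal B$, put $\mathcal P(X,Y)=\mathcal C(X,Y)$ if $X,Y\in\operatorname{Ob}\mathcal B$ and $\mathcal P(X,Y)=0$ otherwise, and let $\delta$ send $c$ to $1_X\otimes c$. Then Corollary 1.4 is the main theorem of [LM].

**1.5. Corollary.** *Let $\mathfrak a$ be a graded two-sided ideal of $H^\bullet\mathcal C$, or a two-sided ideal of $H^0\mathcal C$. If $\mathfrak a^2=\mathfrak a$, then the family of unital $A_\infty$-functors $f$ such that $H^\bullet f$ vanishes on $\mathfrak a$ is representable. If $\mathcal C$ is a dg category concentrated in degrees $\le0$ and $\mathfrak a\subset H^0\mathcal C$, then the condition $\mathfrak a^2=\mathfrak a$ is also necessary.*

*Proof.* Let $\mathcal P$ be freely spanned by the homogeneous elements of $\mathfrak a$, with zero differential, and let $p$ choose representing cycles. Two chain maps from $\mathcal P$ are homotopic if and only if they agree in cohomology. Writing each generator as a sum of products of two elements of $\mathfrak a$ defines $\delta$, and Corollary 1.4 applies.

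In the non-positive case $N=\mathcal C\otimes\mathcal P\otimes\mathcal C$ and $K$ lie in degrees $\le 0$, and $K^0=N^0$. So the image of $H^0(\kappa\otimes\kappa)$ is contained in $\mathfrak a^2$, whereas the image of $H^0\varepsilon$ is $\mathfrak a$. Condition 3) forces $\mathfrak a\subset\mathfrak a^2$. ∎

**1.6. Uniqueness, and comparison with earlier work.** Suppose that $(\mathcal D,e)$ and $(\mathcal D',e')$ represent the same family. Then $e'\cong e\phi$ and $e\cong e'\phi'$ for some $\phi,\phi'$. Since $e$ and $e'$ are epimorphisms, $\phi$ and $\phi'$ are quasi-inverse. Thus the quotient is unique up to an equivalence under $\mathcal C$.

The later results closest to ours are formulated up to quasi-isomorphism.

- Tabuada [Ta], and Oh and Tanaka [OT], establish universal properties of the quotient by a full subcategory in the localization at quasi-equivalences. The article [OT] also treats localizations at morphisms. It assumes homotopically projective complexes of morphisms.
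- Krause [Kr] classifies smashing localizations of a compactly generated triangulated category by saturated, shift-stable idempotent ideals of its compact objects. Nicolás and Saorín [NS] realize such localizations by homological epimorphisms of flat dg categories.
- Hebestreit and Scholze [HS, Theorem B] classify connective $\pi_0$-surjective localizations of a connective ring spectrum by idempotent ideals of $\pi_0$. The last argument in Corollary 1.5 is parallel to theirs.
- Chuang and Lazarev [CL] identify homological and homotopy epimorphisms of dg algebras. Bambozzi [Ba] extends this to algebras in additive monoidal $\infty$-categories.

Over a field, Corollary 1.5 and the converse part of the main theorem should be regarded as $A_\infty$-forms of these results. The contribution of this article is the necessary and sufficient condition for an arbitrary relation, proved over any ring, for all unital $\mathcal C$ and $\mathcal A$, and up to homotopy equivalence. Proposition 6.2 and Theorem 7.3 show that passing to flat resolutions would change the quotient.

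**1.7. Basic properties of the main construction.** Idempotence gives an endomorphism $\varphi$ of $K$ with $\varphi\kappa\simeq\kappa$. Its telescope $I$ maps to $\mathcal C$, and we put
$$L=\operatorname{Cone}(I\to\mathcal C),\qquad \mathcal D(X,Y)=\operatorname{Hom}_{\mathcal C}\bigl(L(Y,-),L(X,-)\bigr).$$

Several ingredients are borrowed. The category $\mathcal R$ generalizes Drinfeld's adjunction of contracting homotopies [Dr, Section 3.1]. Telescopes of morphisms from an idempotent ideal are used in [Kr], and endomorphisms of localized representable modules in [NS]. Cellular bimodules belong to the relative homological algebra studied in [BMR]. Rectification by the bar construction is standard, cf. [LH]. The first step of Lemma 3.4 is the ghost lemma, cf. [Ch].

**1.8. Description of other results.** In Section 6 we construct a quotient of the ring $\mathbb Z$ which is a quasi-isomorphism but not an equivalence.

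Section 7 concerns complexes in a $\Bbbk$-linear Abelian category $\mathsf A$ modulo acyclic complexes. In [LM, Section 8] a functor $D(\mathsf A)\to H^0\mathsf q(\mathcal C|\mathcal B)$ is constructed and shown to be an equivalence when $\Bbbk$ is a field. We prove that it is an equivalence if and only if $rX=r^2X$ for all $r\in\Bbbk$ and all objects $X$ of $\mathsf A$ (Theorem 7.2). For modules over a flat algebra over a Noetherian ring we compute its target (Theorem 7.3).

Each of Sections 2–7 uses the preceding ones and the definitions of this section. Appendix A uses only 2.1 and Lemma 2.2.

**1.9. Conventions and preliminaries.** Terminology follows [Ly] and [LM]. The composition of $f:X\to Y$ and $g:Y\to Z$ is $fg$, and the image of an object $X$ under a functor $f$ is $Xf$. Tensor products are never derived. The symbol $\otimes$ between quivers means the product over $\Bbbk$, summed over the intermediate object. We regard the first component $f_1$ and the binary composition $m_2$ as chain maps of unshifted complexes, and $1_X$ is a unit cycle. The sign $\simeq$ between maps means homotopy. An isomorphism of $A_\infty$-functors is an isomorphism in $H^0A_\infty^u(\mathcal C,\mathcal A)$. If $\mathcal A$ is a dg category, so is $A_\infty^u(\mathcal C,\mathcal A)$, and $e^*$ is a dg functor.

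Categories are small with respect to some universe. When a category of modules is the target of $A_\infty$-functors, it stands for a small full subcategory containing the modules involved.

We use the following known facts.

**(F1)** For a unital $\mathcal C$ there are a dg category $\widetilde{\mathcal C}$ and quasi-inverse $A_\infty$-equivalences $\Phi:\mathcal C\to\widetilde{\mathcal C}$, $\Psi:\widetilde{\mathcal C}\to\mathcal C$. They are identical on objects, and their first components are homotopy equivalences [LM, Appendix A].

**(F2)** A unital $A_\infty$-functor is an equivalence if its first components are homotopy equivalences and it is essentially surjective on $H^0$ [Ly, Theorem 8.8].

**(F3)** A natural $A_\infty$-transformation between $A_\infty$-functors to a unital $\mathcal A$ is invertible if and only if its 0-th components are invertible in $H^0\mathcal A$ [Ly, Proposition 7.15].

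**(F4)** Composition of unital $A_\infty$-functors respects isomorphisms. Composition with an equivalence, on either side, is an equivalence of the categories $A_\infty^u(-,-)$ ([Ly], [LM, Appendix B], [LM2, Section 3]).

Applying (F2) to the inclusion of a full subcategory gives one more fact.

**(F5)** Let $\mathcal A$ be a full subcategory of a dg category $\mathcal E$. A unital $A_\infty$-functor to $\mathcal E$ whose values are isomorphic in $H^0\mathcal E$ to objects of $\mathcal A$ is isomorphic to a unital $A_\infty$-functor with values in $\mathcal A$.

## 2. Cellular bimodules

**2.1. Closed classes.** Let $\mathcal B$, $\mathcal C$ be dg categories. A $(\mathcal B,\mathcal C)$-bimodule $W$ consists of complexes $W(Z,X)$ with unital associative actions
$$\mathcal B(Z',Z)\otimes W(Z,X)\otimes\mathcal C(X,X')\to W(Z',X').$$
Left $\mathcal B$-modules are $(\mathcal B,\Bbbk)$-bimodules. They form a dg category $\mathcal B\text{-mod}$, which contains $\mathcal B$ as the full subcategory of modules $\mathcal B(-,Z)$. We identify a bimodule $W$ with the dg functor $\mathcal C\to\mathcal B\text{-mod}$, $X\mapsto W(-,X)$.

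Homotopies between bimodule morphisms are required to respect the actions. Bimodules up to homotopy form a triangulated category. The product $\otimes_{\mathcal C}$ preserves homotopies, cones and direct sums in each argument.

A bimodule is *pointwise contractible* if all complexes $W(Z,X)$ are contractible. A morphism is a *pointwise equivalence* if its cone is pointwise contractible, that is, if all its components are homotopy equivalences of complexes.

A class of bimodules is *closed* if it is stable under shifts, cones, direct sums and homotopy equivalences. The *cellular* bimodules form the smallest closed class containing all $\mathcal B\otimes\mathcal P\otimes\mathcal C$, where $\mathcal P=(\mathcal P(Z,X))$ is any family of complexes. Two further constructions stay within a closed class.

*Filtrations.* Let $W$ be the union of $0=W_0\subset W_1\subset\cdots$, where the inclusions split as maps of graded bimodules. If all $W_{n+1}/W_n$ belong to the class, so does $W$. Indeed, $W_{n+1}$ is the cone of a morphism $(W_{n+1}/W_n)[-1]\to W_n$, and the usual exact sequence $0\to\bigoplus W_n\to\bigoplus W_n\to W\to0$ splits as a sequence of graded bimodules.

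*Telescopes.* For an endomorphism $\varphi$ of $W$ put
$$\operatorname{Tel}(W,\varphi)=\operatorname{Cone}\Bigl(1-\varphi\sigma:\bigoplus_{n\ge0}W\to\bigoplus_{n\ge0}W\Bigr),$$
where $\sigma$ moves each summand to the next one. Let $j:W\to\operatorname{Tel}(W,\varphi)$ be the inclusion of the first summand of the target. Up to an isomorphism compatible with $j$, the telescope depends only on the homotopy class of $\varphi$. Hence it is contractible if $\varphi\simeq0$, and $j$ is a homotopy equivalence if $\varphi\simeq1$.

**2.2. Lemma.** *Let $V$ be a cellular $(\mathcal B,\mathcal C)$-bimodule.*

(a) *The functor $\operatorname{Hom}(V,-)$ takes pointwise equivalences to homotopy equivalences of complexes. In particular, a pointwise equivalence between cellular bimodules is a homotopy equivalence.*

(b) *The functors $V\otimes_{\mathcal C}-$ and $-\otimes_{\mathcal B}V$ preserve pointwise equivalences.*

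(c) *The modules $V(-,X)$ are cellular. So is $V\otimes_{\mathcal C}V'$ for cellular $V'$, and so is the $(\mathcal B,\mathcal D)$-bimodule $V\otimes_{\mathcal C}\mathcal D$ for any dg functor $\mathcal C\to\mathcal D$.*

*Proof.* Each property defines a closed class of bimodules $V$, so we may assume that $V=\mathcal B\otimes\mathcal P\otimes\mathcal C$. Then
$$\operatorname{Hom}(V,W)=\prod_{Z,X}\operatorname{Hom}_\Bbbk\bigl(\mathcal P(Z,X),W(Z,X)\bigr),\qquad V\otimes_{\mathcal C}W=\mathcal B\otimes\mathcal P\otimes W,$$
and similarly on the other side. This proves (b) and the first claim of (a). The second claim of (a) follows by the Yoneda lemma in the homotopy category of cellular bimodules. In (c) we may also assume that $V'$ is free, and then all three results are free. ∎

The following proposition replaces $A_\infty$-functors by bimodules. It is proved in Appendix A.

**2.3. Proposition.** *Let $f:\mathcal C\to\mathcal B\text{-mod}$ be a unital $A_\infty$-functor. The bar construction gives a $(\mathcal B,\mathcal C)$-bimodule $\bar f$ and a natural $A_\infty$-transformation $\eta:f\to\bar f$ with the following properties.*

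(a) *The transformation $\eta$ is invertible.*

(b) *For every bimodule $W$, the map $\theta\mapsto\eta\theta$ is an isomorphism of $\operatorname{Hom}(\bar f,W)$ with the complex of $A_\infty$-transformations $f\to W$.*

(c) *If all modules $Xf$ are cellular, then $\bar f$ is cellular.*

(d) *If $f=W$ is a dg functor, then $\overline W=W\otimes_{\mathcal C}\overline{\mathcal C}$, where $\overline{\mathcal C}$ is the bar resolution of the bimodule $\mathcal C$. The augmentation $\mu:\overline W\to W$ is a pointwise equivalence.*

By (d) and its mirror image, $\overline{\mathcal C}\otimes_{\mathcal C}W\otimes_{\mathcal C}\overline{\mathcal C}\to W$ is a pointwise equivalence for every $\mathcal C$-bimodule $W$. Its source is cellular, since the filtration by total bar length has free quotients. We call it the *cellular resolution* of $W$.

## 3. Relations and $A_\infty$-functors

In this section $\varepsilon:N\to\mathcal C$ is a relation in a dg category. The bimodule $K$ is cellular, because its filtration by tensor length has shifts of $N^{\otimes_{\mathcal C}n}$, $n\ge1$, as quotients. For a $(\mathcal B,\mathcal C)$-bimodule $W$ put
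$$\kappa_W=1\otimes\kappa:W\otimes_{\mathcal C}K\to W.$$
This morphism is natural in $W$.

**3.1. Lemma.** *The following conditions on $W$ are equivalent:*

(a) *the dg functor $W:\mathcal C\to\mathcal B\text{-mod}$ extends to a dg functor on $\mathcal R$;*

(b) *$1\otimes\varepsilon:W\otimes_{\mathcal C}N\to W$ is null-homotopic;*

(c) *$\kappa_W$ is null-homotopic.*

*Proof.* A null-homotopy in (b) is a degree 0 map of graded bimodules $W\otimes_{\mathcal C}N[1]\to W$. Its iterations define a right action of $\mathcal R$. The homotopy equation is the Leibniz rule on the generators $N[1]$, so (b) implies (a). An action of $\mathcal R$ is a retraction of $W\otimes_{\mathcal C}\mathcal R=\operatorname{Cone}\kappa_W$ onto $W$, so (a) implies (c). Restriction to $N\subset K$ shows that (c) implies (b). ∎

Under these conditions we say that $\varepsilon$ *acts trivially* on $W$.

**3.2. Lemma.** *Let $\mathcal A\subset\mathcal B\text{-mod}$ be a full subcategory consisting of cellular modules. A unital $A_\infty$-functor $f:\mathcal C\to\mathcal A$ annihilates $\varepsilon$ if and only if $\varepsilon$ acts trivially on $\bar f$.*

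The lemma applies to every dg category $\mathcal A$, with $\mathcal B=\mathcal A$.

*Proof.* Suppose that $\bar f$ extends to a dg functor $G:\mathcal R\to\mathcal B\text{-mod}$. Its values $X\bar f$ are homotopy equivalent to the objects $Xf$ of $\mathcal A$. By (F5), $G$ is isomorphic to some $g:\mathcal R\to\mathcal A$. Then $\rho g\cong\bar f\cong f$.

Conversely, let $f\cong\rho g$ and put $W=\rho\bar g$. Then $\varepsilon$ acts trivially on $W$. By Proposition 2.3(a),(b), an isomorphism $f\to W$ has the form $\eta\theta$, where $\theta:\bar f\to W$ is a pointwise equivalence. The morphism
$$(1\otimes\varepsilon)\theta=(\theta\otimes1)(1\otimes\varepsilon):\bar f\otimes_{\mathcal C}N\to W$$
is null-homotopic, and its source is cellular. By Lemma 2.2(a), $1\otimes\varepsilon:\bar f\otimes_{\mathcal C}N\to\bar f$ is null-homotopic. ∎

**3.3. Lemma.** *Let $p:\mathcal P\to\mathcal C$ be a morphism of dg quivers, identical on objects. The condition that $pf_1$ be null-homotopic depends only on the isomorphism class of the unital $A_\infty$-functor $f:\mathcal C\to\mathcal A$. This holds also when $\mathcal C$ is a unital $A_\infty$-category. For a dg category $\mathcal C$ the condition means that $f$ annihilates the relation $\varepsilon:\mathcal C\otimes\mathcal P\otimes\mathcal C\to\mathcal C$ extending $p$.*

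*Proof.* By (F1) and (F4) we may assume that $\mathcal A$ is a dg category. Let $r:f\to f'$ be an invertible natural $A_\infty$-transformation. Its component $r_1$ is a homotopy between $f_1$ followed by right multiplication by $r_0$ and $f'_1$ followed by left multiplication by $r_0$. Both multiplications are homotopy equivalences. This proves the first claim.

We may therefore replace $f$ by the dg functor $F=\bar f$. There is an isomorphism of complexes
$$\operatorname{Hom}(F\otimes\mathcal P\otimes\mathcal C,F)=\prod_{X,Y}\operatorname{Hom}_\Bbbk\bigl(\mathcal P(X,Y),\operatorname{Hom}_{\mathcal A}(XF,YF)\bigr).$$
It sends $1\otimes\varepsilon$ to $pF$, and Lemma 3.2 applies. ∎

Put $Q=\operatorname{Cone}(\kappa\otimes\kappa)$, and let $\alpha:\mathcal C\to Q$ be the inclusion. The octahedral axiom for $\kappa\otimes\kappa=\kappa_K\kappa$ gives a distinguished triangle of bimodules
$$K\otimes_{\mathcal C}\mathcal R\xrightarrow{\ a\ }Q\xrightarrow{\ b\ }\mathcal R\longrightarrow(K\otimes_{\mathcal C}\mathcal R)[1].\tag{1}$$
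The relation acts trivially on $\mathcal R$ and on $K\otimes_{\mathcal C}\mathcal R$, since these are right $\mathcal R$-modules. All terms of (1), viewed as dg functors $\mathcal C\to\mathcal C\text{-mod}$, have cellular values.

**3.4. Lemma.** *The following conditions are equivalent:*

(a) *$\varepsilon$ is idempotent;*

(b) *the dg functor $Q$ from $\mathcal C$ to cellular $\mathcal C$-modules annihilates $\varepsilon$;*

(c) *there is $\delta:K\to K\otimes_{\mathcal C}K$ with $\delta(\kappa\otimes\kappa)\simeq\kappa$.*

*Proof.* (a)$\Rightarrow$(b). We have $\kappa_Qb=(b\otimes1)\kappa_{\mathcal R}\simeq0$. Hence $\kappa_Q\simeq ca$ for some $c:Q\otimes_{\mathcal C}K\to K\otimes_{\mathcal C}\mathcal R$. Therefore
$$1_Q\otimes\kappa\otimes\kappa=\kappa_{Q\otimes K}\,\kappa_Q\simeq\kappa_{Q\otimes K}\,ca=(c\otimes1)\,\kappa_{K\otimes\mathcal R}\,a\simeq0.$$
As $\varepsilon$ factors through $\kappa\otimes\kappa$, it acts trivially on $Q$. So $Q$ extends to $\mathcal R$.

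(b)$\Rightarrow$(c). By Lemma 3.2, $\kappa_{\overline Q}\simeq0$. Naturality gives
$$(\mu\otimes1)\kappa\alpha=(\bar\alpha\otimes1)\,\kappa_{\overline Q}\,\mu\simeq0:\ \overline{\mathcal C}\otimes_{\mathcal C}K\to Q .$$
The morphism $\mu\otimes1:\overline{\mathcal C}\otimes_{\mathcal C}K\to K$ is a pointwise equivalence of cellular bimodules, hence a homotopy equivalence. Thus $\kappa\alpha\simeq0$, which means that $\kappa$ factors through $\kappa\otimes\kappa$.

(c)$\Rightarrow$(a). Restrict $\delta$ to $N$. ∎

**3.5. Proposition.** *In the main theorem, 1) implies 2), and 2) implies 3).*

*Proof.* Let the dg category $\mathcal A$ be closed under shifts and cones. A natural $A_\infty$-transformation $t:g'\to g''$ of $A_\infty$-functors to $\mathcal A$ has a cone in the dg category of $A_\infty$-functors. It sends $X$ to the cone of $t_0:Xg'\to Xg''$. Its components are the triangular matrices formed by $g'_n$, $g''_n$ and $t_n$. Precomposition with an $A_\infty$-functor preserves such cones.

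If $g'$ and $g''$ are unital, so is $\operatorname{Cone}t$. Indeed, it sends a unit to an idempotent of $H^0\mathcal A$. This idempotent is represented by a triangular matrix with homotopy invertible diagonal. So it is invertible, and hence it is the identity.

Assume 1), and let $r:f'\to f''$ be a natural $A_\infty$-transformation of functors annihilating $\varepsilon$. As an arrow of $H^0A_\infty^u(\mathcal C,\mathcal A)$, it is isomorphic to $et$ for some $t:g'\to g''$. So $\operatorname{Cone}r\cong e\cdot\operatorname{Cone}t$ annihilates $\varepsilon$. This proves 2).

Assume 2). Choose a small full subcategory $\mathcal A$ of cellular $\mathcal C$-modules which is closed under shifts and cones and contains the values of all terms of (1). The bimodule $Q$ is homotopy equivalent to the cone of a morphism $\mathcal R[-1]\to K\otimes_{\mathcal C}\mathcal R$. The source and the target of this morphism annihilate $\varepsilon$, hence so does $Q$. By Lemma 3.4, $\varepsilon$ is idempotent. ∎

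## 4. Epimorphisms

Let $e:\mathcal C\to\mathcal D$ be a dg functor, identical on objects. Call a cellular $(\mathcal B,\mathcal C)$-bimodule $F$ *local* if
$$1\otimes e:F\to F\otimes_{\mathcal C}\mathcal D$$
is a pointwise equivalence. Regarding $e$ as a functor to $\mathcal D\text{-mod}$, we get the cellular $(\mathcal D,\mathcal C)$-bimodule $\bar e=\mathcal D\otimes_{\mathcal C}\overline{\mathcal C}$. The next statement is the version, up to homotopy equivalence, of the usual criterion for homological epimorphisms, cf. [NS], [CL], [Ba].

**4.1. Proposition.** *The following conditions are equivalent:*

(a) *$\bar e$ is local;*

(b) *for every dg category $\mathcal A$, the functor $e^*$ induces homotopy equivalences on complexes of morphisms;*

(c) *$e$ is an epimorphism.*

*Moreover, if $f:\mathcal C\to\mathcal A$ is a unital $A_\infty$-functor to a dg category and $\bar f$ is local, then $f\cong eg$ for some unital $g:\mathcal D\to\mathcal A$.*

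*Proof.* Applying $e$ to the bar factors gives a morphism of cellular $\mathcal D$-bimodules
$$\vartheta:\bar e\otimes_{\mathcal C}\mathcal D\to\overline{\mathcal D}.$$
The composition $\bar e\to\bar e\otimes_{\mathcal C}\mathcal D\to\overline{\mathcal D}\to\mathcal D$ is the augmentation of $\bar e$. Both augmentations are pointwise equivalences. So (a) holds if and only if $\vartheta$ is a pointwise equivalence, that is, a homotopy equivalence.

Let $V,W:\mathcal D\to\mathcal B\text{-mod}$ be dg functors. We have $\overline{eV}=V\otimes_{\mathcal D}\bar e$. By Proposition 2.3(b) and extension of scalars, the map induced by $e^*$ on $A_\infty$-transformations $V\to W$ is
$$\operatorname{Hom}(1\otimes\vartheta,W):\operatorname{Hom}(V\otimes_{\mathcal D}\overline{\mathcal D},W)\to\operatorname{Hom}(V\otimes_{\mathcal D}\bar e\otimes_{\mathcal C}\mathcal D,W).\tag{2}$$
Under (a) this is a homotopy equivalence. Every unital $A_\infty$-functor $\mathcal D\to\mathcal A\subset\mathcal A\text{-mod}$ is isomorphic to a dg functor with values in $\mathcal A\text{-mod}$. So (a) implies (b). By (F1) and (F4), (b) implies (c).

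Under (c), the map (2) with $\mathcal B=\mathcal D$ and $V=\mathcal D$ is bijective on $H^0$ for every $W$. By the Yoneda lemma $\vartheta$ is a homotopy equivalence. So (c) implies (a).

Finally, let $\bar f$ be local and put $G=\bar f\otimes_{\mathcal C}\mathcal D$. This is a dg functor $\mathcal D\to\mathcal A\text{-mod}$. Each map $X\bar f\to XG$ is a pointwise equivalence of cellular modules, hence a homotopy equivalence. By (F3), $f\cong\bar f\cong eG$. By (F5), $G$ is isomorphic to some $g:\mathcal D\to\mathcal A$. ∎

**4.2. Theorem.** *Let $\mathcal C$ be a dg category, and let the unital $A_\infty$-functor $e:\mathcal C\to\mathcal D$ be an essentially surjective epimorphism. Then $(\mathcal D,e)$ represents $A_\infty^u(\mathcal C,-)_{\operatorname{mod}\iota}$ for an idempotent relation $\iota$.*

*Proof.* By (F1) we may assume that $\mathcal D$ is a dg category. Let $\mathcal D'$ have the objects of $\mathcal C$ and the morphisms $\mathcal D'(X,Y)=\operatorname{Hom}_{\mathcal D}(X\bar e,Y\bar e)$. Consider the full subcategory of $\mathcal D\text{-mod}$ spanned by $\mathcal D$ and the modules $X\bar e$. Both $\mathcal D$ and $\mathcal D'$ map to it by equivalences, according to (F2), and the two resulting functors from $\mathcal C$ are isomorphic. Replacing $\mathcal D$ by $\mathcal D'$, we may assume that $e$ is a dg functor, identical on objects. Then $\bar e$ is local by Proposition 4.1.

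Let $I$ be the cellular resolution of the $\mathcal C$-bimodule $\operatorname{Cone}(e)[-1]$, and let $\iota:I\to\mathcal C$ be the canonical morphism. The canonical null-homotopy of $\iota e$ extends $e$ to a pointwise equivalence $\operatorname{Cone}\iota\to\mathcal D$. By Lemma 2.2(b), a cellular $F$ is local if and only if $F\otimes_{\mathcal C}I$ is pointwise contractible.

In particular, $\bar e\otimes_{\mathcal C}I$ is pointwise contractible. Since $I$ is cellular, the same holds for $\mathcal D\otimes_{\mathcal C}I$ and for $\operatorname{Cone}(\iota)\otimes_{\mathcal C}I$. Hence
$$\iota\otimes1:I\otimes_{\mathcal C}I\to I$$
is a homotopy equivalence. Its homotopy inverse factors $\iota$ through $\iota\otimes\iota=(\iota\otimes1)\iota$. So $\iota$ is idempotent.

Since $\iota e\simeq0$, the functor $e$ annihilates $\iota$ by Lemma 3.1, and so does every $eg$. Conversely, let $f:\mathcal C\to\mathcal A$ annihilate $\iota$, where we may take $\mathcal A$ to be a dg category. By Lemma 3.2 the homotopy equivalence
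$$1\otimes\iota\otimes1:\bar f\otimes_{\mathcal C}I\otimes_{\mathcal C}I\to\bar f\otimes_{\mathcal C}I$$
is null-homotopic. So its target is contractible, and $\bar f$ is local. Proposition 4.1 and (F2) finish the proof. ∎

## 5. The main construction

**5.1. The telescope.** Let $\varepsilon$ be an idempotent relation in a dg category $\mathcal C$. Choose $\delta$ as in Lemma 3.4(c) and put
$$\varphi=\delta\,(\kappa\otimes1)\,\delta\,(1\otimes\kappa):K\to K,\qquad I=\operatorname{Tel}(K,\varphi).$$
Since $(\kappa\otimes1)\kappa=\kappa\otimes\kappa=(1\otimes\kappa)\kappa$, we have $\varphi\kappa\simeq\kappa$. So the morphism $\bigoplus K\to\mathcal C$ which equals $\kappa$ on each summand extends to a morphism $\iota:I\to\mathcal C$. It satisfies $j\iota=\kappa$. Put $L=\operatorname{Cone}\iota$, and let $u:\mathcal C\to L$ be the inclusion.

**5.2. Lemma.** *Suppose that $\varepsilon$ acts trivially on a $(\mathcal B,\mathcal C)$-bimodule $W$. Then $W\otimes_{\mathcal C}I$ is contractible, and so are all complexes $\operatorname{Hom}_{\mathcal C}(I(Y,-),W(Z,-))$ of right module maps.*

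*Proof.* The bimodule $W\otimes_{\mathcal C}I$ is the telescope of $1_W\otimes\varphi$. This endomorphism factors through $\kappa_W\otimes1\simeq0$, which proves the first claim.

For a $\mathcal C$-bimodule $V$ put $\mathsf H(V)=\operatorname{Hom}_{\mathcal C}(V(Y,-),W(Z,-))$. The map $\mathsf H(1\otimes\kappa):\mathsf H(K)\to\mathsf H(K\otimes_{\mathcal C}K)$ sends $h$ to
$$(1\otimes\kappa)h=(h\otimes1)\kappa_W.$$
It is null-homotopic, because $h\mapsto h\otimes1$ is a chain map and $\kappa_W\simeq0$. Hence $\mathsf H(\varphi)\simeq0$. Up to a shift, $\mathsf H(I)$ is the cone of the endomorphism $\mathsf H(1-\varphi\sigma)\simeq1$ of $\prod_{n\ge0}\mathsf H(K)$. So it is contractible. ∎

**5.3. Lemma.** *The relation $\varepsilon$ acts trivially on $L$.*

*Proof.* By Lemma 5.2, $\mathcal R\otimes_{\mathcal C}I$ is contractible. So $\kappa\otimes1:K\otimes_{\mathcal C}I\to I$ is a homotopy equivalence. From $\varphi\kappa\simeq\kappa$ we deduce that $\varphi\otimes1_I\simeq1$. Therefore
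$$j\otimes1:K\otimes_{\mathcal C}I\to\operatorname{Tel}(K\otimes_{\mathcal C}I,\varphi\otimes1)=I\otimes_{\mathcal C}I$$
is a homotopy equivalence. As $j\iota=\kappa$, so is $\iota\otimes1$. Its cone $L\otimes_{\mathcal C}I$ is thus contractible. The morphism $\kappa_L=(1\otimes j)(1\otimes\iota)$ factors through this cone. ∎

Define a dg category $\mathcal D$ with the objects of $\mathcal C$ by
$$\mathcal D(X,Y)=\operatorname{Hom}_{\mathcal C}\bigl(L(Y,-),L(X,-)\bigr).$$
Its elements act on $L$ from the left, and the composition is the one which makes $L$ a $(\mathcal D,\mathcal C)$-bimodule. The left action of $\mathcal C$ on $L$ is a dg functor $e:\mathcal C\to\mathcal D$, identical on objects.

**5.4. Theorem.** *The pair $(\mathcal D,e)$ represents $A_\infty^u(\mathcal C,-)_{\operatorname{mod}\varepsilon}$.*

*Proof.* Restriction along $u$ gives chain maps
$$v:\mathcal D(X,Y)\to\operatorname{Hom}_{\mathcal C}\bigl(\mathcal C(Y,-),L(X,-)\bigr)=L(X,Y).$$
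Since $u$ is a morphism of $\mathcal C$-bimodules, so is $v$, and $ev=u$. The cone of each component of $v$ is homotopy equivalent to $\operatorname{Hom}_{\mathcal C}(I(Y,-),L(X,-))$. By Lemmas 5.2 and 5.3, $v$ is a pointwise equivalence.

The relation $\varepsilon$ factors through $\iota$, so $\varepsilon ev=\varepsilon u\simeq0$. Since $N$ is cellular, $\varepsilon e\simeq0$. By Lemma 3.1, $e$ extends to $\mathcal R$. Hence $e$ and all compositions $eg$ annihilate $\varepsilon$.

Let $f:\mathcal C\to\mathcal A$ annihilate $\varepsilon$, where we may take $\mathcal A$ to be a dg category. By Lemmas 3.2 and 5.2, $\bar f\otimes_{\mathcal C}I$ is contractible. So the composition
$$1\otimes u:\ \bar f\xrightarrow{1\otimes e}\bar f\otimes_{\mathcal C}\mathcal D\xrightarrow{1\otimes v}\bar f\otimes_{\mathcal C}L$$
is a homotopy equivalence. The second arrow is a pointwise equivalence, because $\bar f$ is cellular. Therefore $\bar f$ is local.

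This applies in particular to $f=e$. By Proposition 4.1, $e^*$ induces homotopy equivalences on complexes of morphisms, and it is essentially surjective onto $A_\infty^u(\mathcal C,\mathcal A)_{\operatorname{mod}\varepsilon}$. By (F2) it is an equivalence. ∎

## 6. Two simple examples

**6.1. Localization.** The familiar inversion of morphisms, cf. [OT], is given by a relation. Let $w\in\mathcal C(X,Y)$ be a cycle of degree 0 in a dg category. Put
$$T=\operatorname{Cone}\bigl(w:\mathcal C(-,X)\to\mathcal C(-,Y)\bigr),\qquad T^\vee=\operatorname{Hom}_{\mathcal C}(T,\mathcal C),$$
and let $\varepsilon:N=T\otimes T^\vee\to\mathcal C$ be the evaluation. We have $N\otimes_{\mathcal C}N=T\otimes\operatorname{End}T\otimes T^\vee$, and insertion of $1_T$ factors $\varepsilon$ through $\varepsilon\otimes\varepsilon$.

For a bimodule $F$, the isomorphism $\operatorname{Hom}(F\otimes_{\mathcal C}N,F)=\operatorname{End}(F\otimes_{\mathcal C}T)$ sends $1\otimes\varepsilon$ to the identity. By Lemma 3.2, $f$ annihilates $\varepsilon$ if and only if $H^0f$ inverts $w$. A set of morphisms is handled by the direct sum of these relations.

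The second example disappears once quasi-isomorphisms are inverted.

**6.2. Proposition.** *Let $\mathcal C$ be a unital $A_\infty$-category, let $E$ be a $\Bbbk$-module, and let $t\in E$. Consider the unital $A_\infty$-functors $f:\mathcal C\to\mathcal A$ such that, for every object $X$, some linear map $E\to\mathcal A(Xf,Xf)^0$ sends $t$ to a cycle cohomologous to the unit.*

(a) *This family is represented by a pair $(\mathcal D,e)$.*

(b) *If $t:\Bbbk\to E$ is a pure monomorphism, then all maps $e_1$ are quasi-isomorphisms.*

(c) *If $t:\Bbbk\to E$ has no retraction and $\mathcal C=\Bbbk$, then $e$ is not an equivalence.*

*Proof.* Let $P$ be the complex $\Bbbk\xrightarrow{t}E\to E/\Bbbk t$, placed in degrees $0,1,2$. Define $\delta:P\to P\otimes P$ by
$$1\mapsto1\otimes1,\qquad x\mapsto x\otimes1+1\otimes x,\qquad x+\Bbbk t\mapsto d(x\otimes1+1\otimes x),$$
where $x\in E$. The last formula is well defined, since $t\otimes1+1\otimes t=d(1\otimes1)$. By construction $\delta$ is a chain map.

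Put $\mathcal P(X,X)=P$, and $\mathcal P(X,Y)=0$ for $X\ne Y$. Let $p$ send $1\in P^0$ to $1_X$ and vanish in positive degrees. The hypothesis of Corollary 1.4 holds, because the square of $1_X$ is cohomologous to $1_X$.

A null-homotopy of $pf_1$ has three components $h^i:P^i\to\mathcal A(Xf,Xf)^{i-1}$. The equation in degree 0 says that $h^1$ sends $t$ to a cycle cohomologous to the unit. Given such an $h^1$, its composition with the differential vanishes on $t$. So the equation in degree 1 defines $h^2$, and the equation in degree 2 follows from it. This proves (a).

For (b) we may assume that $\mathcal C$ is a dg category and use the construction of Section 5. By purity, the tensor product of $P$ with any module is exact. Since $P$ is bounded, its tensor product with any complex is acyclic. Hence the complexes $N^{\otimes_{\mathcal C}n}(X,Y)$ are acyclic for $n\ge1$, and so are $K(X,Y)$ and $I(X,Y)$. Thus $u=ev$ is a quasi-isomorphism, and so is $e$.

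In (c), if $e$ were an equivalence, the identity functor of $\Bbbk$ would belong to the family. This would give a linear map $E\to\Bbbk$ sending $t$ to $1$. ∎

For instance, let $\Bbbk=\mathbb Z$, let $E=\widehat{\mathbb Z}$ be its profinite completion, and let $t=1$. The group $\widehat{\mathbb Z}/\mathbb Z$ is torsion-free, non-zero and divisible, while $\widehat{\mathbb Z}$ has no non-zero divisible subgroup. So the inclusion is pure and does not split. We obtain a quotient $\mathbb Z\to\mathcal D$ which is a quasi-isomorphism and is not an equivalence.

## 7. The example of complexes

Let $\mathsf A$ be a $\Bbbk$-linear Abelian category, small with respect to some universe. Let $\mathcal C$ be the dg category of complexes in $\mathsf A$, and let $\mathcal B$ consist of the acyclic ones. Apply Section 5 to the idempotent relation given by composition,
$$\varepsilon:N=\bigoplus_{U\in\operatorname{Ob}\mathcal B}\mathcal C(-,U)\otimes\mathcal C(U,-)\to\mathcal C.$$
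The resulting dg functor $e:\mathcal C\to\mathcal D$ represents the functors which send each $1_U$ to a boundary, that is, the functors contractible on $\mathcal B$. By 1.6, $\mathcal D$ is equivalent under $\mathcal C$ to $\mathsf q(\mathcal C|\mathcal B)$. By [LM, Section 7] it is therefore equivalent to the category $\mathcal C/\mathcal B$ of [Dr, Section 3.1], formed without a flat resolution.

For every complex $Z$, the dg functor $\mathcal D(Z,-)$ on $\mathcal C$ preserves cones and takes acyclic complexes to contractible ones. So it takes quasi-isomorphisms to homotopy equivalences. Hence quasi-isomorphisms become invertible in $H^0\mathcal D$, and we obtain the functor of [LM, Section 8],
$$\gamma:D(\mathsf A)\to H^0\mathcal D .$$

**7.1. Lemma.** *Let $0\to X'\xrightarrow{i}X\xrightarrow{\pi}X''\to0$ be an exact sequence of complexes, and let $r\in\Bbbk$ annihilate $X'$ and $X''$. Let $\lambda:X''\to X'$ be the chain map determined by $\pi\lambda i=r\cdot1_X$. Then $\lambda$ vanishes in $H^0\mathcal D$.*

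*Proof.* Put $F=\mathcal D(X'',-)$, and keep the letters $i,\pi,\lambda$ for their images under $F$. By linearity, $r$ annihilates the complexes $F(X')$ and $F(X'')$.

Let $M=F(X)\oplus F(X')[1]$ be the cone of $i$. Let $\zeta:F(X')\to M$ be the inclusion of the second summand, of degree $-1$. Let $\tau:M\to F(X')$ be the projection, a cycle of degree 1. The chain map $\beta:M\to F(X'')$ induced by $\pi$ is a homotopy equivalence, since it is the image of the quasi-isomorphism $\operatorname{Cone}i\to X''$. Choose a homotopy inverse $\beta'$.

Put $h=\beta\lambda\zeta:M\to M$. The map $dh+hd$ equals $\pi\lambda i=r$ on $F(X)$ and vanishes on $F(X')[1]$. So it equals $r\cdot1_M$. We also have
$$h\beta=0,\qquad h\tau=\beta\lambda .$$
Since $r$ annihilates $F(X'')$, we have $r\beta'=0$, so $\beta'h$ is a cycle. Its composition with the homotopy equivalence $\beta$ is zero, so it is a boundary. Then $\beta'h\tau=\beta'\beta\lambda$ is a boundary too. Thus $F(\lambda)$ is null-homotopic. It remains to evaluate it at $1_{X''}$. ∎

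**7.2. Theorem.** *The following conditions are equivalent:*

(a) *$\gamma$ is an equivalence;*

(b) *$\gamma$ is faithful;*

(c) *$rX=r^2X$ for every $r\in\Bbbk$ and every object $X$ of $\mathsf A$.*

*For $\mathsf A=\Bbbk\text{-mod}$ they hold if and only if $\Bbbk$ is von Neumann regular.*

*Proof.* Clearly, (a) implies (b). Assume (b), and put $Y=X/r^2X$. Apply Lemma 7.1 to $0\to rY\to Y\to Y/rY\to0$. The epimorphism $\lambda:Y/rY\to rY$ vanishes in $H^0\mathcal D$, hence in $D(\mathsf A)$, hence in $\mathsf A$. So $rY=0$, which is (c).

Assume (c). Applied to the kernel of $r^2$ on $X$, it gives $\operatorname{Ker}r^2=\operatorname{Ker}r$. Therefore $X=rX\oplus\operatorname{Ker}r$ naturally in $X$, and $r$ is invertible on $rX$. Let $r'$ be the element of the centre of $\mathsf A$ which equals $r^{-1}$ on $rX$ and $0$ on $\operatorname{Ker}r$. Then
$$r^2r'=r,\qquad r(r')^2=r'.$$
Let $\Bbbk'$ be the subring of the centre generated by the image of $\Bbbk$ and all $r'$. It is a quotient of Olivier's universal absolutely flat ring [Ol]. We verify the two properties that we need.

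First, in a localization of $\Bbbk'$ at a prime ideal, the idempotent $rr'$ is $0$ or $1$. So either $r=r'=0$ there, or $r'=r^{-1}$. The localization is therefore the field of fractions of the image of $\Bbbk$. Thus every $\Bbbk'$-module is flat, and every complex of $\Bbbk'$-modules is homotopically flat.

Second, let $M$, $M'$ be $\Bbbk'$-modules. The commuting endomorphisms $x=r'\otimes1$ and $y=1\otimes r'$ of $M\otimes_\Bbbk M'$ satisfy
$$x=rx^2=r^2yx^2=rxy,$$
and symmetrically $y=rxy$. Hence $M\otimes_\Bbbk M'=M\otimes_{\Bbbk'}M'$.

The morphisms of $\mathcal C/\mathcal B$ are direct sums of shifts of products $\mathcal C(X,U_1)\otimes\mathcal C(U_1,U_2)\otimes\dots\otimes\mathcal C(U_n,Y)$. By the second property, this dg category is the same over $\Bbbk$ and over $\Bbbk'$. Drinfeld's theorem [Dr, Theorem 3.4] states that $\mathcal C^{\mathrm{tr}}/\mathcal B^{\mathrm{tr}}\to(\mathcal C/\mathcal B)^{\mathrm{tr}}$ is an equivalence if the complexes of morphisms of $\mathcal C$ are homotopically flat. Here $\mathrm{tr}$ denotes $H^0$ of the pretriangulated envelope. By the first property the theorem applies over $\Bbbk'$. As $\mathcal C$ and $\mathcal B$ are pretriangulated, $\gamma$ is full and faithful. It is identical on objects, so (a) holds.

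For $\Bbbk$-modules, (c) says that $r\in r^2\Bbbk$ for every $r$. ∎

**7.3. Theorem.** *Let $\Bbbk$ be Noetherian, let $\Lambda$ be a flat $\Bbbk$-algebra, and let $\mathsf A$ be the category of $\Lambda$-modules. Let $S$ be the complement of the union of those minimal primes $\mathfrak p\subset\Bbbk$ for which $\Bbbk_{\mathfrak p}$ is a field. Then $\gamma$ induces isomorphisms*
$$S^{-1}D(\Lambda)(X,Y)\xrightarrow{\ \sim\ }H^0\mathcal D(X,Y)$$
*for all complexes $X$, $Y$.*

*Proof.* Call a complex *null* if it is a zero object of $H^0\mathcal D$. The functors $\mathcal D(Z,-)$ take short exact sequences to distinguished triangles. So extensions of null complexes are null, and a chain map with null kernel and cokernel is invertible in $H^0\mathcal D$.

Call an ideal of $\Bbbk$ *negligible* if every complex annihilated by it is null. An ideal $\mathfrak b$ is negligible if all primes containing it are. Indeed, $\mathfrak b$ contains a product $\mathfrak p_1\cdots\mathfrak p_n$ of such primes, and a complex $Y$ annihilated by $\mathfrak b$ is filtered by the subcomplexes $\mathfrak p_1\cdots\mathfrak p_iY$.

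We shall use that every complex of modules over a ring receives a quasi-isomorphism from a K-projective complex of projective modules [Sp].

*A non-minimal prime $\mathfrak p$ is negligible.* Choose a prime $\mathfrak q\subsetneq\mathfrak p$ and $r\in\mathfrak p\setminus\mathfrak q$. Let $\mathfrak pY=0$, and resolve $Y$ by a complex $T$ of projective $\Lambda/\mathfrak q\Lambda$-modules. They are flat over the domain $\Bbbk/\mathfrak q$, so $r$ is injective on $T$. For the sequence
$$0\to rT/r^2T\to T/r^2T\to T/rT\to0$$
the map $\lambda$ of Lemma 7.1 is an isomorphism. Hence $T/rT$ is null, and $r\cdot 1_T$ is invertible in $H^0\mathcal D$. But $T\cong Y$ there, and $r\cdot1_Y=0$. So $Y$ is null.

*A minimal prime $\mathfrak p$ is negligible if $\Bbbk_{\mathfrak p}$ is not a field.* Let $\mathfrak c\subset\Bbbk$ be the preimage of an ideal of colength 2 in the Artinian local ring $\Bbbk_{\mathfrak p}$. Then $\mathfrak p^2\subset\mathfrak c\subsetneq\mathfrak p$. Choose $r\in\mathfrak p\setminus\mathfrak c$. Multiplication by $r$ gives an exact sequence
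$$0\to\Bbbk/\mathfrak p\to\mathfrak p/\mathfrak c\to V\to0.$$
The module $V$ is finitely generated, $\mathfrak pV=0$ and $V_{\mathfrak p}=0$. Its annihilator thus contains $\mathfrak p$ strictly, and is negligible by the previous step.

Let $\mathfrak pY=0$, and resolve $Y$ by a complex $T$ of projective $\Lambda/\mathfrak c\Lambda$-modules. Apply Lemma 7.1 to $0\to\mathfrak pT\to T\to T/\mathfrak pT\to0$. By flatness over $\Bbbk/\mathfrak c$, the map $\lambda:T/\mathfrak pT\to\mathfrak pT$ is injective, with the null cokernel $T\otimes V$. So $\lambda$ is both invertible and zero in $H^0\mathcal D$. Hence $T/\mathfrak pT$ and $\mathfrak pT$ are null, and so are $T$ and $Y$.

*Computation of morphisms.* Let $r\in S$. Every prime containing $r$ is of one of the two kinds just considered, so the ideal $r\Bbbk$ is negligible. The kernel and the cokernel of $r$ on any complex are therefore null. Thus $H^0\mathcal D(X,Y)$ is an $S^{-1}\Bbbk$-module.

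We may assume that $X$ is K-projective. Then $\mathcal C(X,U)$ is acyclic for every acyclic $U$. By prime avoidance, $S^{-1}\Bbbk$ is the product of the finitely many fields $\Bbbk_{\mathfrak p}$ in the statement. So $S^{-1}\mathcal C(X,U)$ is contractible. For $n\ge1$ the complex $N^{\otimes_{\mathcal C}n}(X,Y)$ is a direct sum of complexes having some $\mathcal C(X,U)$ as a tensor factor. Hence $S^{-1}K(X,Y)$ and $S^{-1}I(X,Y)$ are acyclic. Since $u=ev$ and $v$ is a pointwise equivalence, $e$ induces an isomorphism
$$S^{-1}D(\Lambda)(X,Y)=S^{-1}H^0\mathcal C(X,Y)\xrightarrow{\ \sim\ }S^{-1}H^0\mathcal D(X,Y)=H^0\mathcal D(X,Y).\qquad∎$$

**7.4. Corollary.** *For Abelian groups over $\Bbbk=\mathbb Z$, the category $H^0\mathsf q(\mathcal C|\mathcal B)$ is $D(\mathbb Z)$ with all groups of morphisms tensored by $\mathbb Q$. For modules over an Artinian local ring $\Bbbk$ which is not a field, it is zero.*

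*Proof.* In the first case $S=\mathbb Z\setminus\{0\}$. In the second case $S=\Bbbk$ contains $0$. ∎

**7.5. Remark.** Over a field, Lyubashenko and Ovsienko [LO] construct a unital $A_\infty$-functor of K-injective resolutions. For complexes of Abelian groups no such $\mathbb Z$-linear $A_\infty$-functor exists. It would be contractible on $\mathcal B$, so it would factor through $\mathcal D$ up to isomorphism. By Corollary 7.4 it would then send $\mathbb Z/2$ to a contractible complex.

## Appendix A. Rectification of unital $A_\infty$-functors

We prove Proposition 2.3. The construction is standard. We give the argument because we need homotopy equivalences, for functors which need not be strictly unital.

**A.1. The bar construction.** Write $s\mathcal C=\mathcal C[1]$. For an object $Y$ of $\mathcal C$ consider the $\mathcal B$-module
$$E(Y)=\bigoplus_{n\ge0}\ \bigoplus_{X_0,\dots,X_n=Y}X_0f\otimes s\mathcal C(X_0,X_1)\otimes\dots\otimes s\mathcal C(X_{n-1},X_n).$$
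Its elements are written $x[c_1|\dots|c_n]$. The differential is the sum, with Koszul signs, of the internal differentials, the compositions $c_ic_{i+1}$, and the terms
$$x[c_1|\dots|c_n]\mapsto\bigl(x\cdot f_k(c_1,\dots,c_k)\bigr)[c_{k+1}|\dots|c_n],\qquad1\le k\le n.$$
Its square vanishes by the equations of an $A_\infty$-functor.

The summand with $n=0$ is the submodule $Yf$. Put $\bar f(-,Y)=(E(Y)/Yf)[-1]$. Its elements are written $x[c_1|\dots|c_n]c$, where $n\ge0$ and $c\in\mathcal C(X_n,Y)$. Multiplication of the last factor makes $\bar f$ a $(\mathcal B,\mathcal C)$-bimodule. By construction, $E(Y)$ is the cone of a $\mathcal B$-module morphism
$$\mu:\bar f(-,Y)\to Yf,\qquad x[c_1|\dots|c_n]c\mapsto\pm\,x\cdot f_{n+1}(c_1,\dots,c_n,c).$$

**A.2. Proof of Proposition 2.3.** A map of graded bimodules $\bar f\to W$ is freely determined by its values on the elements $x[c_1|\dots|c_n]1$. These values are precisely the components of an $A_\infty$-transformation $f\to W$. The differential of $\bar f$ corresponds term by term to the differential of $A_\infty$-transformations. Define $\eta$ as the transformation corresponding to the identity of $\bar f$. This proves (b).

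If the modules $Xf$ are cellular, the filtration of $\bar f$ by $n$ has cellular quotients. This proves (c).

For (a) we show that $E(Y)$ is contractible. Let $H_0$ be the usual $\mathcal B$-linear homotopy
$$x[c_1|\dots|c_n]\mapsto\pm\, x[c_1|\dots|c_n|1_Y].$$
For $n\ge1$ all terms of $dH_0+H_0d$ cancel in pairs, with two exceptions. The composition of $c_n$ with $1_Y$ gives the identity, and $f_{n+1}(c_1,\dots,c_n,1_Y)$ gives an element of $Yf$. On the summand $Yf$ the operator $dH_0+H_0d$ equals $f_1(1_Y)$.

Since $f$ is unital, $1-f_1(1_Y)=dH_1+H_1d$ for a $\mathcal B$-linear endomorphism $H_1$ of $Yf$ of degree $-1$. Extend $H_1$ by zero to the other summands, and put $H=H_0+H_1$. Then
$$dH+Hd=1+\nu,$$
where $\nu$ takes values in $Yf$ and vanishes on $Yf$. So $\nu^2=0$, and $1+\nu$ is a null-homotopic automorphism of $E(Y)$. Hence $E(Y)$ is contractible, and $\mu$ is a homotopy equivalence of $\mathcal B$-modules.

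The component $\eta_0:Yf\to\bar f(-,Y)$ satisfies $\eta_0\mu=f_1(1_Y)\simeq1$. So it is a homotopy equivalence as well, and $\eta$ is invertible by (F3). This proves (a).

If $f=W$ is a dg functor, the formulas of A.1 give $\overline W=W\otimes_{\mathcal C}\overline{\mathcal C}$, and $\mu$ is the augmentation. This proves (d). ∎

## References

[Ba] F. Bambozzi, *Homological and homotopical epimorphisms in monoidal ∞-categories*, arXiv:2610.34592.

[BMR] T. Barthel, J. P. May, E. Riehl, *Six model structures for DG-modules over DGAs: model category theory in homological action*, New York J. Math. 20 (2014).

[Ch] J. D. Christensen, *Ideals in triangulated categories: phantoms, ghosts and skeleta*, Adv. Math. 136 (1998).

[CL] J. Chuang, A. Lazarev, *Homological epimorphisms and homotopy epimorphisms*, arXiv:1908.11283.

[Dr] V. Drinfeld, *DG quotients of DG categories*, J. Algebra 272 (2004), arXiv:math/0210114.

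[HS] F. Hebestreit, P. Scholze, *A note on higher almost ring theory*, arXiv:2409.01940.

[Ke] B. Keller, *On the cyclic homology of exact categories*, J. Pure Appl. Algebra 136 (1999).

[Kr] H. Krause, *Cohomological quotients and smashing localizations*, Amer. J. Math. 127 (2005), arXiv:math/0308291.

[LH] K. Lefèvre-Hasegawa, *Sur les $A_\infty$-catégories*, Ph.D. thesis, Université Paris 7, 2003.

[Ly] V. Lyubashenko, *Category of $A_\infty$-categories*, Homology Homotopy Appl. 5 (2003).

[LM] V. Lyubashenko, O. Manzyuk, *Quotients of unital $A_\infty$-categories*, Theory Appl. Categ. 20 (2008), arXiv:math/0306018.

[LM2] V. Lyubashenko, O. Manzyuk, *Free $A_\infty$-categories*, Theory Appl. Categ. 16 (2006).

[LO] V. Lyubashenko, S. Ovsienko, *A construction of quotient $A_\infty$-categories*, Homology Homotopy Appl. 8 (2006), arXiv:math/0211037.

[NS] P. Nicolás, M. Saorín, *Parametrizing recollement data for triangulated categories*, J. Algebra 322 (2009), arXiv:0801.0500.

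[OT] Y.-G. Oh, H. L. Tanaka, *∞-categorical universal properties of quotients and localizations of $A_\infty$-categories*, arXiv:2003.05806.

[Ol] J.-P. Olivier, *Anneaux absolument plats universels et épimorphismes à buts réduits*, Séminaire Samuel, Algèbre commutative 2 (1967–68).

[Sp] N. Spaltenstein, *Resolutions of unbounded complexes*, Compositio Math. 65 (1988).

[Ta] G. Tabuada, *On Drinfeld's dg quotient*, J. Algebra 323 (2010).
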